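\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{theorem}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}

\title{Pair correlation and maximal additive energy:\\
a short proof of a theorem of Larcher and Stockinger}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Larcher and Stockinger proved that if a sequence $(a_n)_{n\in\NN}$ of distinct
positive integers has additive energy of maximal order, then there is no
$\alpha$ for which $(\{a_n\alpha\})_{n\in\NN}$ has Poissonian pair
correlations. Their proof uses the Balog--Szemer\'edi--Gowers theorem and
Freiman's theorem. We derive the full result from one application of the
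Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction and statement of main results}

\begin{defi}
Write $\|x\|:=\min_{z\in\ZZ}|x-z|$. For a sequence $(x_n)_{n\in\NN}$ in
$[0,1)$ and $t>0$ put
$$
R_N(t):=\frac1N\,\#\left\{1\le i\ne j\le N \ \Big|\
\|x_i-x_j\|\le\frac tN\right\}.
$$
The sequence has Poissonian pair correlations if $\lim_{N\to\infty}R_N(t)=2t$
for every $t>0$.
\end{defi}

This property is strictly stronger than uniform distribution modulo $1$, cf.\
\cite{ALP, GL}. For sequences of fractional parts $(\{a_n\alpha\})_{n\in\NN}$
its study goes back to Rudnick, Sarnak and Zaharescu \cite{RS, RZ}, and was
prompted by the Berry--Tabor conjecture on the energy levels of quantum
systems.

\medskip

Throughout, $(a_n)_{n\in\NN}$ is a sequence of distinct integers, which need
not be increasing, and $A_N:=\{a_1,\dots,a_N\}$. The \emph{additive energy} of
$A_N$ is
$$
E(A_N):=\#\left\{(a,b,c,d)\in A_N^4 \mid a+b=c+d\right\},
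$$
a number between $N^2$ and $N^3$. As in \cite{LS}, the notation
$E(A_N)=\Omega(N^3)$ means that for some $\kappa>0$ the inequality
$E(A_N)\ge\kappa N^3$ holds for infinitely many $N$. Aistleitner, Larcher and
Lewko linked this quantity to pair correlations:

\begin{theo}[in \cite{ALL}]
Suppose that $E(A_N)=\mathcal O(N^{3-\varepsilon})$ for some $\varepsilon>0$.
Then almost every $\alpha$ yields a sequence $(\{a_n\alpha\})_{n\in\NN}$ with
Poissonian pair correlations.
\end{theo}

Bourgain's appendix to the same paper treats the opposite extreme:

\begin{theo}[in \cite{ALL}]
Suppose that $E(A_N)=\Omega(N^3)$. Then the $\alpha\in[0,1]$ for which
$(\{a_n\alpha\})_{n\in\NN}$ fails to have Poissonian pair correlations form a
set of positive measure.
\end{theo}

Lachmann and Technau \cite{LT} improved positive measure to full measure.
After Larcher \cite{L} had settled a special case, Larcher and Stockinger
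showed that the failure occurs for every $\alpha$. The purpose of this note is
to give a short, self-contained proof of their result:

\begin{theorem}[Larcher and Stockinger \cite{LS}]\label{th:main}
Suppose that $E(A_N)=\Omega(N^3)$. Then there is \textbf{no} real $\alpha$ for
which $(\{a_n\alpha\})_{n\in\NN}$ has Poissonian pair correlations.
\end{theorem}

It was conjectured in \cite{LS} that failure for almost all $\alpha$ always
entails failure for all $\alpha$, which would make Theorem~\ref{th:main} a
consequence of \cite{LT}. This conjecture was disproved by Hauke-Treuer
\cite{H}.

\medskip

For the proof we use the representation function
$$
r_N(v):=\#\left\{(a,b)\in A_N^2 \mid a-b=v\right\},\qquad v\in\ZZ .
$$
Clearly $r_N(0)=N$, and since $a+b=c+d$ is the same as $a-c=d-b$, we have
$E(A_N)=\sum_{v}r_N(v)^2$. The main observation is that, whatever $\alpha$ is,
the integers $v$ with $\|v\alpha\|\le 1/m$ contribute at least the proportion
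$1/m$ of this sum:

\begin{prop}\label{pr:local}
For all $\alpha\in\RR$ and all positive integers $m$ and $N$,
$$
E(A_N)\le m\sum_{\substack{v\in\ZZ\\ \|v\alpha\|\le 1/m}} r_N(v)^2 .
$$
\end{prop}

If $m$ is proportional to $N$, then the right-hand side involves only distances
of the size measured by $R_N$. This leads directly to the following statement,
which is the contrapositive of Theorem~\ref{th:main}:

\begin{prop}\label{pr:small}
If $(\{a_n\alpha\})_{n\in\NN}$ has Poissonian pair correlations for some
$\alpha\in\RR$, then $E(A_N)/N^3\to0$ as $N\to\infty$.
\end{prop}

The only earlier proof of Theorem~\ref{th:main} known to us is the one in
\cite{LS}, which was carried over to higher dimensions in \cite{HKLSU}. There,
the theorems of Balog--Szemer\'edi--Gowers and Freiman place a positive
proportion of $A_N$ in a generalized arithmetic progression. One then selects
differences with many representations, finds a cluster of their multiples by
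$\alpha$ modulo~$1$, and obtains by inclusion--exclusion a single $v\neq0$ with
$r_N(v)\gg N$ and $\|v\alpha\|\ll 1/N$. A passage to subsequences and a case
distinction give the contradiction. In the present proof,
Proposition~\ref{pr:local} replaces both structure theorems as well as the
three combinatorial steps. As no particular $v$ has to be located, the
subsequences and the cases disappear too.

We do retain one idea from \cite{LS}: under Poissonian pair correlations a
small distance cannot be repeated often, as one sees by comparing $R_N$ at two
nearby arguments (cf.\ also \cite{ALLM} for gaps between neighbouring points).
The two ingredients of Proposition~\ref{pr:local} are standard. Close pairs are
counted by sums of squares over short intervals in the proofs that Poissonian
pair correlations imply uniform distribution, cf.\ \cite{GL, HKLSU}, and the
rearrangement of additive quadruples is routine in additive combinatorics, cf.\
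\cite{TV}. None of the cited results is used below.

\section{Proof of Theorem 1}

It suffices to prove the two propositions.

\medskip

\noindent\textit{Proof of Proposition~\ref{pr:local}.}
Partition $A_N$ into the classes
$$
B_h:=\left\{a\in A_N \ \Big|\ \frac{h-1}{m}\le\{a\alpha\}<\frac hm\right\},
\qquad h=1,\dots,m,
$$
and let $\rho_h(w)$ be the number of pairs $(a,b)\in B_h\times A_N$ with
$a-b=w$. By the Cauchy--Schwarz inequality,
$$
E(A_N)=\sum_{w\in\ZZ}\Big(\sum_{h=1}^m \rho_h(w)\Big)^2
\le m\sum_{w\in\ZZ}\sum_{h=1}^m \rho_h(w)^2 .
$$
The last double sum counts the quadruples $(a,b,a',b')\in A_N^4$ for which
$a-b=a'-b'$ and $a,a'$ lie in the same class. For such a quadruple the integer
$$
v:=a-a'=b-b'
$$
satisfies $\|v\alpha\|\le|\{a\alpha\}-\{a'\alpha\}|\le 1/m$, and a given $v$
arises from at most $r_N(v)^2$ quadruples. \hfill$\square$

\medskip

\noindent\textit{Proof of Proposition~\ref{pr:small}.}
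Fix a positive integer $s$. Cut $[0,s/N]$ into the $s^2$ intervals
$I_1:=\big[0,\frac1{sN}\big]$ and $I_j:=\big(\frac{j-1}{sN},\frac{j}{sN}\big]$
for $2\le j\le s^2$, and put
$$
S_j:=\sum_{\substack{v\ne0\\ \|v\alpha\|\in I_j}} r_N(v).
$$
As the $a_n$ are distinct, $S_1+\dots+S_j=N R_N(j/s)$. By assumption
$R_N(j/s)$ tends to $2j/s$, and hence $S_j/N\to 2/s$ for each $j$ as
$N\to\infty$.

Apply Proposition~\ref{pr:local} with $m:=\lceil N/s\rceil$, so that
$1/m\le s/N$. The term $v=0$ of the sum equals $N^2$. The terms with $v\ne0$
and $\|v\alpha\|\in I_j$ add up to at most $S_j^2$, because $r_N\ge0$.
Therefore
$$
\frac{E(A_N)}{N^3}\le\frac{\lceil N/s\rceil}{N}
\Bigg(1+\sum_{j=1}^{s^2}\Big(\frac{S_j}{N}\Big)^2\Bigg)
\ \xrightarrow[N\to\infty]{}\
\frac1s\Big(1+s^2\cdot\frac4{s^2}\Big)=\frac5s .
$$
Since $s$ was arbitrary, $E(A_N)/N^3\to0$. This proves
Proposition~\ref{pr:small}, and with it Theorem~\ref{th:main}.
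\hfill$\square$

\medskip

\noindent\textbf{Remark.}
The same lines prove the multi-dimensional version of Theorem~\ref{th:main}
given in \cite{HKLSU}. Here $\boldsymbol\alpha\in\RR^k$, the function $R_N(t)$
counts pairs at distance at most $t/N^{1/k}$ with respect to
$\|\boldsymbol x\|_\infty:=\max_i\|x_i\|$, and the Poissonian limit is
$(2t)^k$. Using $m^k$ cubes of side $1/m$ gives Proposition~\ref{pr:local} with
the factor $m^k$ and the condition $\|v\boldsymbol\alpha\|_\infty\le1/m$. Take
$m:=\lceil (N/s)^{1/k}\rceil$, and define $S_j$ by the conditions $v\neq0$ and
$\|v\boldsymbol\alpha\|_\infty^k\in I_j$. Then $m^k/N\to1/s$, and Poissonian
pair correlations give $S_j/N\to2^k/s$. Hence
$\limsup_{N\to\infty}E(A_N)/N^3\le(1+4^k)/s$ for every $s$.

\end{document}
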